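\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The large time limit of the density of parabolic Anderson random fields with long memory}
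\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time shape of the density of the solution to $\partial_tu=\frac12\Delta u+u\diamond\dot W$ in every dimension. Here $\diamond$ is the Wick product and the Gaussian noise has covariance $|t|^{-\alpha_0}\gamma(x)$, where $\gamma$ is homogeneous of degree $-\alpha$ (a Riesz or fractional kernel, for instance) and $\alpha_0+\alpha<1$. The fluctuations of $\log u(t,x)$ have exact order $t^\chi$, with $\chi=\frac{4-2\alpha_0-\alpha}{2(2+\alpha)}$. They converge, together with their densities, to the centered maximum of a Gaussian field indexed by directions in space. This limit is never Gaussian, and in dimension one it is skew-normal. We also obtain the space-time scaling limit, the limit shape of the associated polymer, and the exact logarithmic asymptotics of both tails of the density.
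\end{abstract}
\maketitle

\section{Introduction}

Let $\dot W$ be a centered Gaussian noise on $\R\times\R^d$, defined on a probability space $(\Omega,\mathcal F,P)$, with covariance
\begin{equation}\label{cov}
\E[\dot W(t,x)\dot W(s,y)]=\Gamma(t-s,x-y),\qquad \Gamma(t,x)=|t|^{-\alpha_0}\gamma(x).
\end{equation}
The kernel $\gamma$ is homogeneous of degree $-\alpha$. The case $\alpha_0=0$ is that of a noise independent of time. We study the parabolic Anderson equation
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+u(t,x)\diamond\dot W(t,x),\qquad u(0,x)=u_0(x),
\end{equation}
where $\diamond$ is the Wick product. Except in Section~\ref{ss:dirac}, $u_0$ is measurable and lies between two positive constants.

Hu and L\^e \cite{HL} proved that $u(t,x)$ has a density $y\mapsto\rho(t,x;y)$ and asked for its shape. For $t$ in a bounded interval, they obtained two-sided bounds for large $y$ and an upper bound for small $y$. At large times the basic questions are the following.
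\begin{enumerate}
\item[(I)] How large are the fluctuations of $\log u(t,x)$, and do they have a limit law?
\item[(II)] Does the density have a limiting shape?
\end{enumerate}

We answer both questions when $\alpha_0+\alpha<1$. Put
\begin{equation}\label{exponents}
\chi=\frac{4-2\alpha_0-\alpha}{2(2+\alpha)},\qquad \xi=\chi+\frac12=\frac{3-\alpha_0}{2+\alpha},
\end{equation}
so that $\chi>\frac12$ and $\xi>1$. Let $\Sigma$ be the set of unit vectors at which $\gamma$ is smallest. It is the whole sphere for the Riesz kernel and has $2^d$ points for fractional noise. We show that
\begin{equation}\label{main}
\log u(t,x)=c(t)+\max_{\theta\in\Sigma}\int_0^t\dot W\bigl(t-s,\,x+t^\xi\psi(s/t)\theta\bigr)\,ds+o(t^\chi)
\end{equation}
in every $L^n(\Omega)$ (Theorem~\ref{t:limit}). Here $c(t)$ is deterministic and $\psi$ is the minimizer of a strictly convex functional on $[0,1]$. The maximum in \eqref{main} has the law of $t^\chi M$ for a fixed random variable $M$. If $\varrho$ denotes the density of $M-\E M$, then
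\[
\rho(t,x;y)\sim\frac1{y\,t^\chi}\,\varrho\Bigl(\frac{\log y-\E\log u(t,x)}{t^\chi}\Bigr),\qquad t\to\infty,
\]
uniformly while the argument of $\varrho$ stays bounded (Theorem~\ref{t:bulk}). Theorem~\ref{t:tails} gives the logarithmic asymptotics of $\rho$ in the rest of the range $|\log y|\le Ct^{2\chi}$.

Earlier work on \eqref{pam} with time-correlated noise at large times concerns mainly the moments. Their growth order was found in \cite{HHNT} and their exact asymptotics in \cite{Ch17,CHSS}. These moments are carried by rare events and do not describe the typical values of $u$. For space-time white noise on the line and a Dirac initial condition, the limit is the Tracy--Widom law, which was obtained from exact formulas in \cite{ACQ}. For the ordinary product with correlated noise, exponents were predicted in \cite{MHKZ}, bounds on them were proved in \cite{La} for noise white in time, and almost sure growth rates for time-independent noise are in \cite{CM,Ch14}. The polymer attached to the Wick product was used in \cite{QRV} to find KPZ fluctuations for planar white noise, far from the source. We know of no previous large time limit law for $\log u(t,x)$ in the setting \eqref{cov}--\eqref{pam}.

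Our approach is as follows. In the Feynman--Kac formula, the Wick product makes the Brownian path repel itself. Balancing this repulsion against the cost of stretching, as in Flory's argument for polymers, gives the scale $t^\xi$. The optimal paths turn out to be the rays $\psi\theta$, $\theta\in\Sigma$. Large deviation estimates, for which we borrow the fractional moment and change of measure method of directed polymers (see \cite{La}), determine $\log u$ up to $o(t^{2\chi})$. This error is far larger than the fluctuations. To reach the scale $t^\chi$, we restrict the Feynman--Kac integral to a thin tube around one ray and remove the noise collected by that ray. For the resulting quantity, the logarithm of the expectation and the expectation of the logarithm differ by a small multiple of $t^{2\chi}$. A convexity theorem of W.-K.~Chen \cite{ChW} then shows that its logarithm fluctuates by a small multiple of $t^\chi$. Finally, Ehrhard's inequality \cite{Eh}, applied to a convex function of the noise as in \cite{PV}, converts limits of distribution functions into limits of densities.

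We do not treat the ordinary product, and we identify the centering $\E\log u(t,x)$ only to leading order. We also leave open the limit law for $\alpha_0+\alpha\ge1$, where the mechanism above disappears (Remark~\ref{r:sharp}).

The paper is organized as follows. Section~\ref{s:pre} contains the hypotheses, the Feynman--Kac formula and the convexity lemma. Section~\ref{s:paths} identifies the optimal paths. Section~\ref{s:prob} estimates the tail probabilities, and Section~\ref{s:fluct} proves the limit theorem. The results on the density are in Section~\ref{s:density}.

\section{Preliminary}\label{s:pre}

We write $p_t$ for the heat kernel on $\R^d$ and $\Phi$ for the standard normal distribution function. The following hypotheses are in force throughout.

\begin{hypothesis}\label{h:exp}
$\alpha_0\ge0$, $\alpha>0$ and $\alpha_0+\alpha<1$.
\end{hypothesis}

\begin{hypothesis}\label{h:space}
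The function $\gamma:\R^d\to(0,\infty]$ is continuous, even, locally integrable and nonnegative definite. It satisfies $\gamma(cx)=c^{-\alpha}\gamma(x)$ for $c>0$, and $p_1*\gamma\le C\gamma$.
\end{hypothesis}

Let $\gamma_*=\min_{|\theta|=1}\gamma(\theta)$ and $\Sigma=\{\theta:|\theta|=1,\ \gamma(\theta)=\gamma_*\}$. Then
\begin{equation}\label{gmin}
\gamma(x)\ge\gamma_*|x|^{-\alpha}\qquad\text{for all }x\in\R^d.
\end{equation}

\begin{hypothesis}\label{h:sym}
The orthogonal maps that preserve $\gamma$ act transitively on $\Sigma$.
\end{hypothesis}

\begin{example}
(i) For the Riesz kernel $c|x|^{-\alpha}$, the set $\Sigma$ is the unit sphere.

(ii) For fractional noise, $\alpha_0=2-2H_0$ and $\gamma(x)=c\prod_i|x_i|^{2H_i-2}$. Hypothesis~\ref{h:exp} reads $H_0+H_1+\dots+H_d>d+\frac12$. The set $\Sigma$ consists of the $2^d$ points with $\theta_i^2=(2-2H_i)/\alpha$.

(iii) Hypothesis~\ref{h:sym} always holds when $\Sigma$ is a single pair $\{\theta,-\theta\}$.
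\end{example}

Let $\cS$ be the Schwartz space on $\R^{1+d}$, and let $\cH$ be the Hilbert space it generates under $\ip fh=\int(\Gamma*f)h$. The noise is an isonormal process $\{W(h):h\in\cH\}$. A mild solution of \eqref{pam} is a square integrable adapted field such that
\[
u(t,x)=p_t*u_0(x)+\int_0^t\int_{\R^d}p_{t-s}(x-y)u(s,y)\,W(ds,dy)
\]
in the Skorohod sense. It exists, is unique, and has finite moments of all positive orders \cite[Section~3]{HHNT}.

Let $\cC$ be the space of continuous paths $\vp:[0,1]\to\R^d$ with $\vp_0=0$, with the uniform norm. Define
\[
K(\vp)=\frac12\int_0^1|\dot\vp_s|^2ds,\qquad Q(\vp)=\int_0^1\!\!\int_0^1\Gamma(s-r,\vp_s-\vp_r)\,ds\,dr,\qquad J=K+\frac12Q,
\]
with $K(\vp)=\infty$ if $\vp\notin H^1$. These functionals are lower semicontinuous, and $K$ and $J$ have compact sublevel sets. Let $\mu_\vp$ be the measure $\mathbf 1_{[0,1]}(s)\,ds\,\delta_{\vp_s}(dy)$. For $f\in\cS$ we set $\ip f{\mu_\vp}=\int_0^1(\Gamma*f)(s,\vp_s)\,ds$.

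\begin{lemma}\label{l:energy}
For $f\in\cS$, the map $\vp\mapsto\ip f{\mu_\vp}$ is bounded and continuous on $\cC$. If $Q(\vp)$ and $Q(\vp')$ are finite, then $\mu_\vp,\mu_{\vp'}\in\cH$ and
\begin{equation}\label{mutual}
\ip{\mu_\vp}{\mu_{\vp'}}=\int_0^1\!\!\int_0^1\Gamma(s-r,\vp_s-\vp'_r)\,ds\,dr.
\end{equation}
For every $\vp\in\cC$ and $c>0$,
\begin{equation}\label{dual}
\sup_{h\in\cS}\Bigl\{\ip h{\mu_\vp}-\frac{\|h\|^2}{2c}\Bigr\}=\frac c2\,Q(\vp).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma^\tau$ and $\mu^\tau_\vp$ denote convolutions with the heat kernel of $\R^{1+d}$ at time $\tau$. The function $\Gamma^1$ is nonnegative definite, hence bounded. So the integrals of $\Gamma$ over unit balls are uniformly bounded, and $\Gamma*f$ is bounded and continuous.

By Hypothesis~\ref{h:space} and scaling, $\Gamma^\tau\le C\Gamma$, and $\Gamma^\tau\to\Gamma$ pointwise as $\tau\to0$. Moreover $\ip{\mu^\tau_\vp}{\mu^{\tau'}_{\vp'}}$ equals the right side of \eqref{mutual} with $\Gamma^{\tau+\tau'}$ in place of $\Gamma$. If $Q(\vp)<\infty$, dominated convergence shows that $\mu_\vp^\tau$ is Cauchy in $\cH$. Its limit represents $\mu_\vp$ and has squared norm $Q(\vp)$, which gives \eqref{dual} in this case. The right side of \eqref{mutual} is finite by Fatou's lemma, and \eqref{mutual} follows by dominated convergence.

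If $Q(\vp)=\infty$, then $\ip{\mu^\tau_\vp}{\mu_\vp}\to\infty$, while $\|\mu_\vp^\tau\|^2\le C\ip{\mu^\tau_\vp}{\mu_\vp}$. Taking for $h$ a small multiple of $\mu^\tau_\vp$ proves \eqref{dual}.
\end{proof}

\textbf{Convention:} throughout, $\eps=t^{-\chi}$. For fixed $(t,x)$ we introduce the rescaled noise
\[
\dot W^{t,x}(s,y)=t^{1-\chi}\,\dot W(t-ts,\,x+t^\xi y).
\]
It has the same law as $\dot W$, because $2-\alpha_0-\alpha\xi=2\chi$.

Let $B$ be a Brownian motion in $\R^d$, independent of $W$. Since $\alpha_0+\alpha/2<1$, we have $\E Q(B)<\infty$. The following formula is a rescaled form of the one in \cite[Section~7]{HNS}.

\begin{proposition}
Almost surely,
\begin{equation}\label{fk}
u(t,x)=\E^B\Bigl[u_0(x+\sqrt tB_1)\exp\Bigl\{\frac1\eps W^{t,x}(\mu_{\eps B})-\frac1{2\eps^2}Q(\eps B)\Bigr\}\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Multiply each side by $\exp\{W(f)-\frac12\|f\|^2\}$, where $f\in\cS$, and take expectations. On the left, the duality formula for the Skorohod integral gives the mild solution of the heat equation with the bounded potential $\Gamma*f$. On the right, a Gaussian computation and Brownian scaling give
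\[
\E^B\Bigl[u_0(x+B_t)\exp\int_0^t(\Gamma*f)(t-s,x+B_s)\,ds\Bigr].
\]
These agree by the classical Feynman--Kac formula. Uniqueness of Laplace transforms yields \eqref{fk}.
\end{proof}

For a Borel set $A\subset\cC$ and $f\in\cS$, define
\[
Z^f_\eps(A)=\E^B\Bigl[\mathbf 1_A(\eps B)\exp\Bigl\{\frac1\eps W(\mu_{\eps B})+\frac1{\eps^2}\Bigl(\ip f{\mu_{\eps B}}-\frac12Q(\eps B)\Bigr)\Bigr\}\Bigr].
\]
We omit $f$ when $f=0$, and $A$ when $A=\cC$. If $Z_\eps$ is built from $W^{t,x}$, then
\begin{equation}\label{uZ}
|\log u(t,x)-\log Z_\eps|\le\|\log u_0\|_\infty.
\end{equation}

We use two results on a standard Gaussian vector $N$ in $\R^n$.
\begin{itemize}
\item Ehrhard's inequality \cite{Eh}: the map $U\mapsto\Phi^{-1}(P(N\in U))$ is concave under Minkowski combinations of convex sets.
\item Chen's theorem \cite[Theorem~1]{ChW}: if $q$ is convex and $\E e^{pq(N)}<\infty$ for all $p>0$, then $p\mapsto p^{-1}\log\E e^{pq(N)}$, with the value $\E q(N)$ at $p=0$, is convex on $\R$.
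\end{itemize}

\begin{lemma}\label{l:convex}
\emph{(i)} Let $F=\log Z_\eps(A)-W(h)$, where $P(\eps B\in A)>0$ and $h\in\cH$. Then
\begin{equation}\label{gap}
\log\E e^{p(F-\E F)}\le p^2\bigl(\log\E e^F-\E F\bigr)\qquad\text{for all }p\le1.
\end{equation}
\emph{(ii)} The function $g(y)=\Phi^{-1}(P(\log u(t,x)\le y))$ is finite and concave on $\R$.
\end{lemma}

\begin{proof}
Let $(e_k)$ be an orthonormal basis of $\cH$. By H\"older's inequality,
\[
\log\E\bigl[Z_\eps(A)\mid W(e_1),\dots,W(e_n)\bigr]
\]
is a convex function of $W(e_1),\dots,W(e_n)$. By martingale convergence, $F$ is therefore an almost sure limit of convex functions $F_n$ of Gaussian vectors. Ehrhard's inequality for the sublevel sets of $F_n$ shows that $z\mapsto\inf\{y:P(F_n\le y)\ge\Phi(z)\}$ is convex. This property passes to the limit. Thus $F$ has the law of $q(N)$, where $N$ is one-dimensional and $q$ is convex and nondecreasing. The same holds for $\log u(t,x)$.

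(i) By Chen's theorem, $\Lambda(p)=p^{-1}\log\E e^{p(F-\E F)}$ is convex, and $\Lambda(0)=0$. Hence $\Lambda(p)\le p\Lambda(1)$ for $0\le p\le1$, and $\Lambda(p)\ge p\Lambda(1)$ for $p<0$. Multiplying by $p$ gives \eqref{gap}.

(ii) Let $f\in\cS$ be positive. If $W^{t,x}$ is shifted by $-nf$, the right side of \eqref{fk} decreases to $0$ as $n\to\infty$. By the Cameron--Martin theorem, $\log u(t,x)$ is therefore not essentially bounded below. So its function $q$ is an increasing convex bijection of $\R$, and $g=q^{-1}$.
\end{proof}

Derivatives of concave functions are right derivatives unless stated otherwise. We use the version $\rho(t,x;y)=y^{-1}\Phi'(g(\log y))g'(\log y)$ of the density. It is right continuous, so it agrees with any continuous version.

\section{Optimal paths}\label{s:paths}

For nondecreasing $L\in H^1[0,1]$ with $L_0=0$, set
\[
J_1(L)=\frac12\int_0^1\dot L_s^2\,ds+\gamma_*\iint_{0<r<s<1}(s-r)^{-\alpha_0}(L_s-L_r)^{-\alpha}\,dr\,ds.
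\]

\begin{proposition}\label{p:min}
The functional $J_1$ has a unique minimizer $\psi$, which is strictly increasing. The minimum of $J$ on $\cC$ is $\cE=J_1(\psi)$, and the set of its minimizers is $\cM=\{\psi\theta:\theta\in\Sigma\}$. On $\cM$,
\begin{equation}\label{virial}
Q=\sigma^2:=\frac{4\cE}{2+\alpha},\qquad K=\cE-\frac{\sigma^2}2.
\end{equation}
For $c>0$, the minimum of $K+\frac c2Q$ is $c^{2/(2+\alpha)}\cE$, and it is attained on $c^{1/(2+\alpha)}\cM$.
\end{proposition}

\begin{proof}
The functional $J_1$ is strictly convex and has compact sublevel sets. It is finite at $L_s=s$ because $\alpha_0+\alpha<1$. So it has a unique minimizer, which cannot be constant on an interval.

Given $\vp\in\cC\cap H^1$, let $L_s=\int_0^s|\dot\vp_r|\,dr$. By \eqref{gmin}, $\gamma(\vp_s-\vp_r)\ge\gamma_*|L_s-L_r|^{-\alpha}$. Hence $J(\vp)\ge J_1(L)\ge\cE$. If equality holds, then $L=\psi$, and by continuity $|\vp_1|=L_1$ and $\vp_1/L_1\in\Sigma$. A path whose length equals the distance between its ends is straight, so $\vp\in\cM$. Conversely, $J=\cE$ on $\cM$.

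The remaining claims follow from $K(\lambda\vp)=\lambda^2K(\vp)$ and $Q(\lambda\vp)=\lambda^{-\alpha}Q(\vp)$. In particular, differentiating $J(\lambda\vp)$ at $\lambda=1$ gives $4K=\alpha Q$ on $\cM$.
\end{proof}

Write $\mu_\theta=\mu_{\psi\theta}$. The next estimate holds however large the energy $Q(\vp)$ is.

\begin{lemma}\label{l:modulus}
There are $\kappa>0$ and $C<\infty$ such that
\begin{equation}\label{modulus}
\ip{\mu_\vp}{\mu_\theta}\ge\sigma^2-C\|\vp-\psi\theta\|_\infty^\kappa
\end{equation}
for all $\theta\in\Sigma$ and all $\vp\in\cC$ with $Q(\vp)<\infty$.
\end{lemma}

\begin{proof}
For $r<s$, put $D=\psi_s-\psi_r$ and $v=D/(s-r)$. Comparing $\psi$ with $s\mapsto\psi_s+\eta s$, where $\eta>0$, gives
\[
\gamma_*\iint_{r<s}(s-r)^{-\alpha_0-\alpha}\,\frac{v^{-\alpha}-(v+\eta)^{-\alpha}}\eta\,dr\,ds\le\psi_1+\frac\eta2.
\]
By Fatou's lemma, $(s-r)^{-\alpha_0-\alpha}v^{-\alpha-1}$ is integrable. For $0<\kappa<1$, Young's inequality gives
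\[
(s-r)^{-\kappa}v^{-\alpha-\kappa}\le v^{-\alpha-1}+(s-r)^{-\kappa(1+\alpha)/(1-\kappa)}.
\]
Choose $\kappa$ so that $\alpha_0+\alpha+\kappa(1+\alpha)/(1-\kappa)<1$. Multiplying by $(s-r)^{-\alpha_0-\alpha}$ and integrating, we obtain
\begin{equation}\label{extra}
\iint_{r<s}(s-r)^{-\alpha_0}D^{-\alpha-\kappa}\,dr\,ds<\infty.
\end{equation}

Now let $\delta=\|\vp-\psi\theta\|_\infty$, and let $D=|\psi_s-\psi_r|$ for all $r\ne s$. By \eqref{gmin},
\[
\gamma(\vp_s-\psi_r\theta)\ge\gamma_*(D+\delta)^{-\alpha}\ge\gamma_*D^{-\alpha}\bigl(1-(\delta/D)^\kappa\bigr).
\]
Inserting this in \eqref{mutual} and using \eqref{extra} proves \eqref{modulus}.
\end{proof}

Let $d\theta$ be the probability measure on $\Sigma$ that is invariant under the group in Hypothesis~\ref{h:sym}. Define
\[
G_\theta=W(\mu_\theta),\qquad M=\max_{\theta\in\Sigma}G_\theta,\qquad\bar\mu=\int_\Sigma\mu_\theta\,d\theta,\qquad\sigma_0=\|\bar\mu\|.
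\]

\begin{lemma}\label{l:M}
The field $G$ has a continuous version. Its maximum $M$ has finite moments of all orders and a smooth, strictly positive density. Moreover $\ip{\mu_\theta}{\bar\mu}=\sigma_0^2$ for all $\theta\in\Sigma$, and $0<\sigma_0<\sigma$.
\end{lemma}

\begin{proof}
By \eqref{modulus}, $\|\mu_\theta-\mu_{\theta'}\|^2\le C|\theta-\theta'|^\kappa$. Continuity and the moment bounds follow from the theorems of Dudley and Fernique.

By symmetry, $\ip{\mu_\theta}{\bar\mu}$ does not depend on $\theta$. It therefore equals $\sigma_0^2$, which is positive because $\Gamma>0$. Consequently $W(\bar\mu)$ is independent of the field $G-W(\bar\mu)$. So the law of $M$ is a convolution with a nondegenerate normal law.

Finally, $\ip{\mu_\theta}{\mu_{-\theta}}=\gamma_*\iint|s-r|^{-\alpha_0}(\psi_s+\psi_r)^{-\alpha}\,ds\,dr<\sigma^2$. Thus the continuous map $\theta\mapsto\mu_\theta$ is not constant, and $\sigma_0<\sigma$.
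\end{proof}

\section{Tail probabilities}\label{s:prob}

We first bound $Z_\eps$ from below and from above on the scale $\eps^{-2}=t^{2\chi}$.

\begin{lemma}\label{l:lower}
Let $J(\vp)<\infty$ and let $A$ be a Borel neighborhood of $\vp$. There are deterministic $\nu_\eps\to\mu_\vp$ in $\cH$ and $r_\eps\to0$ such that, almost surely,
\[
\eps^2\log Z_\eps(A)\ge\eps W(\nu_\eps)-J(\vp)-r_\eps.
\]
\end{lemma}

\begin{proof}
Let $A$ contain the closed ball of radius $\eta$ around $\vp$, and let $S=\{\|\eps B\|_\infty\le\eta\}$. Then $P(S)\to1$. We shift $B$ by $\vp/\eps$ using the Cameron--Martin formula, restrict to $S$, and apply Jensen's inequality. Since $\E^B[\int\dot\vp\cdot dB\mid S]=0$ by symmetry, this gives
\[
\eps^2\log Z_\eps(A)\ge\eps^2\log P(S)-K(\vp)+\eps W(\nu_\eps)-\tfrac12\E^B[Q(\vp+\eps B)\mid S],
\]
where $\nu_\eps=\E^B[\mu_{\vp+\eps B}\mid S]$. As $p_\tau*\gamma\le C\gamma$ for all $\tau>0$, dominated convergence yields
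\[
\E^BQ(\vp+\eps B)=\iint|s-r|^{-\alpha_0}\,(p_{\eps^2|s-r|}*\gamma)(\vp_s-\vp_r)\,ds\,dr\longrightarrow Q(\vp).
\]
This proves the inequality. It also shows that $\limsup\|\nu_\eps\|^2\le Q(\vp)$. Since $\ip f{\nu_\eps}\to\ip f{\mu_\vp}$ for all $f\in\cS$, it follows that $\nu_\eps\to\mu_\vp$ in $\cH$.
\end{proof}

\begin{lemma}\label{l:upper}
Let $A\subset\cC$ be closed, let $f\in\cS$, and put $b(\vp)=\ip f{\mu_\vp}$. For $0<p<1$,
\begin{equation}\label{frac}
\limsup_{\eps\to0}\eps^2\log\E\bigl[Z^f_\eps(A)^p\bigr]\le-p\inf_A\Bigl(K+\frac{1-p}2Q-b\Bigr).
\end{equation}
Consequently, $P(\eps^2\log Z_\eps^f(A)\ge y)\to0$ for every $y>\sup_A(b-J)$.
\end{lemma}

\begin{proof}
Let $U\subset\cC$ be closed and $h\in\cS$. H\"older's inequality and a Gaussian computation give
\begin{align*}
\E\bigl[Z^f_\eps(U)^p\bigr]&\le\Bigl(\E\bigl[Z_\eps^f(U)e^{-W(h)/\eps}\bigr]\Bigr)^p\Bigl(\E e^{\frac p{1-p}W(h)/\eps}\Bigr)^{1-p}\\
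&=\Bigl(\E^B\Bigl[\mathbf 1_U(\eps B)\exp\Bigl\{\frac1{\eps^2}\Bigl(b(\eps B)-\ip h{\mu_{\eps B}}+\frac{\|h\|^2}{2(1-p)}\Bigr)\Bigr\}\Bigr]\Bigr)^p.
\end{align*}
Suppose that, for some real $c$,
\begin{equation}\label{cover}
K(\vp)-b(\vp)+\ip h{\mu_\vp}-\frac{\|h\|^2}{2(1-p)}>c\qquad\text{for all }\vp\in U.
\end{equation}
Then Schilder's theorem and Varadhan's upper bound \cite{DZ} give $\limsup\eps^2\log\E[Z_\eps^f(U)^p]\le-pc$.

Take $c$ smaller than the infimum in \eqref{frac}. By \eqref{dual} and lower semicontinuity, each point of $A$ is the center of a closed ball $U$ on which \eqref{cover} holds for some $h$. The interiors of finitely many such balls cover the compact set $A\cap\{K\le c+\|b\|_\infty\}$. The part of $A$ outside these interiors is closed and satisfies \eqref{cover} with $h=0$. Since $z\mapsto z^p$ is subadditive, \eqref{frac} follows.

For the last claim, note that $K+\frac{1-p}2Q-b\ge(1-p)(J-b)-p\|b\|_\infty$, and apply Markov's inequality with small $p$.
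\end{proof}

For $h\in\cH$, let
\[
\Psi(h)=\sup\bigl\{\ip h{\mu_\vp}-J(\vp):J(\vp)<\infty\bigr\}.
\]
This function is convex and at most $\frac12\|h\|^2$, so it is continuous. Also $\Psi(0)=-\cE$. Define
\begin{equation}\label{rate}
I(y)=\begin{cases}\displaystyle\sup_{0<p<1}p\bigl\{y+(1-p)^{2/(2+\alpha)}\cE\bigr\},&y>-\cE,\\[2mm]
\inf\bigl\{\tfrac12\|h\|^2:\Psi(h)\le y\bigr\},&y\le-\cE.\end{cases}
\end{equation}
If $f\in\cS$ is positive, then $\ip f{\mu_\vp}$ is positive, and it is bounded away from $0$ on each sublevel set of $J$. Hence $\Psi(-nf)\to-\infty$ as $n\to\infty$, so $I$ is finite. On each side of $-\cE$, the function $I$ is positive and convex, and hence continuous.

\begin{theorem}\label{t:ld}
As $t\to\infty$,
\begin{align*}
t^{-2\chi}\log P\bigl(\log u(t,x)>yt^{2\chi}\bigr)&\to-I(y)\qquad\text{if }y>-\cE,\\
t^{-2\chi}\log P\bigl(\log u(t,x)\le yt^{2\chi}\bigr)&\to-I(y)\qquad\text{if }y<-\cE.
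\end{align*}
\end{theorem}

\begin{proof}
By \eqref{uZ} and the continuity of $I$, we may replace $u(t,x)$ by $Z_\eps$.

\textbf{Right tail.} The upper bound follows from Markov's inequality, \eqref{frac} and Proposition~\ref{p:min}. For the lower bound, take $\vp=(1-p)^{1/(2+\alpha)}\psi\theta$. As $p$ runs from $0$ to $1$, the quantity $pQ(\vp)-J(\vp)$ runs continuously from $-\cE$ to $\infty$. Choose $p$ so that it equals $y$. By Lemma~\ref{l:lower},
\[
P(\eps^2\log Z_\eps>y)\ge P\bigl(\eps W(\nu_\eps)>pQ(\vp)+r_\eps\bigr)=\exp\Bigl\{-\frac{p^2Q(\vp)+o(1)}{2\eps^2}\Bigr\}.
\]
It remains to note that $\frac12p^2Q(\vp)=p\{y+K(\vp)+\frac{1-p}2Q(\vp)\}\le I(y)$.

\textbf{Left tail, lower bound.} By the continuity of $I$ and $\Psi$, there is $f\in\cS$ with $\Psi(f)<y$ and $\frac12\|f\|^2$ arbitrarily close to $I(y)$. Let $\tilde P$ have density $\exp\{W(f)/\eps-\|f\|^2/(2\eps^2)\}$ with respect to $P$. The law of $Z_\eps$ under $\tilde P$ is the law of $Z_\eps^f$ under $P$. So $\tilde P(\eps^2\log Z_\eps\le y)\to1$ by Lemma~\ref{l:upper}. Since $\eps W(f)\to\|f\|^2$ in $\tilde P$-probability,
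\[
P(\eps^2\log Z_\eps\le y)\ge\exp\Bigl\{-\frac{\|f\|^2+o(1)}{2\eps^2}\Bigr\}.
\]

\textbf{Left tail, upper bound.} Let $0<R<\sqrt{2I(y)}$, so that $\Psi>y$ on the ball $\{\|h\|\le R\}$. This ball is weakly compact. Hence there are paths $\vp^1,\dots,\vp^n$ and $\eta>0$ such that
\[
\max_i\bigl\{\ip h{\mu_{\vp^i}}-J(\vp^i)\bigr\}\ge y+\eta\qquad\text{whenever }\|h\|\le R.
\]
Let $\nu^i_\eps$ be given by Lemma~\ref{l:lower} for $\vp^i$. Let $h_\eps$ be the random element of their linear span such that $\ip{h_\eps}{\nu^i_\eps}=\eps W(\nu_\eps^i)$ for all $i$. For small $\eps$, the bound $\|h_\eps\|\le R$ forces $\eps^2\log Z_\eps>y$. The variable $\|h_\eps\|^2/\eps^2$ is chi-square with at most $n$ degrees of freedom. Therefore $\limsup\eps^2\log P(\eps^2\log Z_\eps\le y)\le-R^2/2$.
\end{proof}

\section{Fluctuations of the solution}\label{s:fluct}

Fix $\delta\in(0,\frac12)$. Since $K$ is lower semicontinuous and $\cM$ is compact, \eqref{virial} allows us to choose $\eta\in(0,\delta/2)$ such that
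\begin{equation}\label{KN}
K\ge\cE-\frac{\sigma^2}2-\delta^\kappa\qquad\text{on }\cN=\{\vp:\dist(\vp,\cM)\le\eta\}.
\end{equation}
For $\theta\in\Sigma$, consider the tube
\[
A_\theta=\{\vp\in\cN:\|\vp-\psi\theta\|_\infty\le\delta\}.
\]
It is a closed neighborhood of $\psi\theta$. By Hypothesis~\ref{h:sym}, the number $c_\eps=\eps\,\E\log Z_\eps(A_\theta)$ does not depend on $\theta$. Define $X_\theta$ by
\begin{equation}\label{X}
\eps\log Z_\eps(A_\theta)=c_\eps+G_\theta+X_\theta.
\end{equation}
The following lemma is the main step.

\begin{lemma}\label{l:tube}
There is a constant $C$, independent of $\delta$, such that for all sufficiently small $\eps$ (depending on $\delta$) and all $\theta\in\Sigma$,
\[
\E\exp\bigl\{\delta^{-\kappa/2}|X_\theta|\bigr\}\le C.
\]
\end{lemma}

\begin{proof}
The law of $X_\theta$ does not depend on $\theta$. Let $F=\log Z_\eps(A_\theta)-W(\mu_\theta)/\eps$, so that $X_\theta=\eps(F-\E F)$. Integrating out the noise and using Lemma~\ref{l:modulus}, we get
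\begin{align*}
\E e^F&=\E^B\Bigl[\mathbf 1_{A_\theta}(\eps B)\exp\Bigl\{\frac{\|\mu_{\eps B}-\mu_\theta\|^2-\|\mu_{\eps B}\|^2}{2\eps^2}\Bigr\}\Bigr]\\
&=\E^B\Bigl[\mathbf 1_{A_\theta}(\eps B)\exp\Bigl\{\frac{\sigma^2/2-\ip{\mu_{\eps B}}{\mu_\theta}}{\eps^2}\Bigr\}\Bigr]
\le P(\eps B\in\cN)\exp\Bigl\{\frac{-\sigma^2/2+C\delta^\kappa}{\eps^2}\Bigr\}.
\end{align*}
Schilder's theorem and \eqref{KN} now give $\limsup\eps^2\log\E e^F\le-\cE+C\delta^\kappa$. On the other hand, $\liminf\eps^2\E F\ge-\cE$ by Lemma~\ref{l:lower}. Thus, for small $\eps$,
\[
\log\E e^F-\E F\le C\delta^\kappa\eps^{-2}.
\]
For $\eps\le\delta^{\kappa/2}$ we may apply \eqref{gap} with $p=\pm\eps\delta^{-\kappa/2}$, and the lemma follows.
\end{proof}

Define the random field
\begin{equation}\label{field}
\cG(t,x)=t^\chi\max_{\theta\in\Sigma}W^{t,x}(\mu_\theta)=\max_{\theta\in\Sigma}\int_0^t\dot W\bigl(t-s,\,x+t^\xi\psi(s/t)\theta\bigr)\,ds.
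\end{equation}

\begin{theorem}\label{t:limit}
For every $n\ge1$,
\[
\lim_{t\to\infty}\ \sup_{x\in\R^d}\ t^{-\chi}\bigl\|\log u(t,x)-\E\log u(t,x)-\bigl(\cG(t,x)-\E\cG(t,x)\bigr)\bigr\|_{L^n(\Omega)}=0.
\]
In particular, $t^{-\chi}(\log u(t,x)-\E\log u(t,x))$ converges in law, with all moments, to $M-\E M$, and
\begin{equation}\label{meanvar}
\Var\log u(t,x)\sim t^{2\chi}\Var M,\qquad\E\log u(t,x)\sim-\cE t^{2\chi}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{uZ}, the first claim amounts to
\[
Y_\eps:=\eps(\log Z_\eps-\E\log Z_\eps)-(M-\E M)\longrightarrow0\qquad\text{in }L^n(\Omega).
\]

Step 1. The infimum of $J$ over the closed set $\{\dist(\cdot,\cM)\ge\eta\}$ is strictly larger than $\cE$, because $J$ has compact sublevel sets. We apply Lemma~\ref{l:upper} to this set and Lemma~\ref{l:lower} to $\cN$, and obtain
\begin{equation}\label{local}
Z_\eps(\cC\setminus\cN)/Z_\eps(\cN)\to0\qquad\text{in probability}.
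\end{equation}

Step 2. Choose $\Sigma_\delta\subset\Sigma$ with $|\Sigma_\delta|\le C\delta^{-d}$ such that every path of $\cM$ is within $\delta/2$ of $\psi\theta$ for some $\theta\in\Sigma_\delta$. The corresponding tubes cover $\cN$. By \eqref{local}, with probability tending to one,
\[
\max_{\Sigma_\delta}Z_\eps(A_\theta)\le Z_\eps\le2|\Sigma_\delta|\max_{\Sigma_\delta}Z_\eps(A_\theta).
\]
By Lemma~\ref{l:tube} and Jensen's inequality, for small $\eps$,
\begin{equation}\label{maxX}
\E\max_{\Sigma_\delta}|X_\theta|\le\delta^{\kappa/2}\log(C|\Sigma_\delta|)\le C\delta^{\kappa/2}\log(1/\delta).
\end{equation}
Together with \eqref{X}, this gives
\[
\limsup_{\eps\to0}\E\bigl[1\wedge|\eps\log Z_\eps-c_\eps-M|\bigr]\le C\delta^{\kappa/2}\log(1/\delta)+\E\bigl[M-\max_{\Sigma_\delta}G_\theta\bigr].
\]
By Lemma~\ref{l:M}, the right side tends to $0$ with $\delta$.

Step 3. Let $Y'_\eps$ be an independent copy of $Y_\eps$. Deterministic constants cancel in $Y_\eps-Y_\eps'$, and this difference does not depend on $\delta$. So Step 2 shows that $Y_\eps-Y'_\eps\to0$ in probability.

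We have $\E Z_\eps=1$, and $\E\log Z_\eps\ge-C\eps^{-2}$ by Lemma~\ref{l:lower}. Hence \eqref{gap} with $p=\pm\eps$ gives $\E\exp\{\eps|\log Z_\eps-\E\log Z_\eps|\}\le C$. All moments of $Y_\eps$ therefore stay bounded, and $Y_\eps-Y'_\eps\to0$ in every $L^n$. Since $\E Y'_\eps=0$, Jensen's inequality gives $\|Y_\eps\|_{L^n}\le\|Y_\eps-Y_\eps'\|_{L^n}\to0$.

Finally, $t^{-2\chi}\log u(t,x)\to-\cE$ in probability by Theorem~\ref{t:ld}, and its variance tends to $0$. This gives the second part of \eqref{meanvar}.
\end{proof}

\begin{corollary}
As $T\to\infty$, the field
\[
(t,x)\mapsto T^{-\chi}\bigl(\log u(Tt,T^\xi x)-\E\log u(Tt,T^\xi x)\bigr)
\]
on $(0,\infty)\times\R^d$ converges to $\cG-\E\cG$ in finite-dimensional distributions.
\end{corollary}

\begin{proof}
By the scale invariance of the noise, the field $T^{-\chi}\cG(Tt,T^\xi x)$ has the same law as $\cG$. Apply Theorem~\ref{t:limit} at each of the finitely many points.
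\end{proof}

When $u_0$ is constant, $Z_\eps(\cdot)/Z_\eps$ is the law of the polymer path, with time scaled by $t$ and space by $t^\xi$. For general $u_0$, the two laws have a bounded relative density. The polymer follows a ray along which the noise is largest.

\begin{corollary}
For $r>0$, let $V_r$ be the set of paths at distance more than $r$ from $\{\psi\theta:G_\theta=M\}$. Then $Z_\eps(V_r)/Z_\eps\to0$ in probability.
\end{corollary}

\begin{proof}
Since $G$ is continuous, there is a random $\zeta>0$, independent of the choice of $\delta$ and $\eps$, such that $G_\theta\le M-\zeta$ whenever $\psi\theta\in V_{r/2}$. If $\delta<r/2$, only tubes with such $\theta$ meet $V_r$. Consider the event
\[
2\max_{\Sigma_\delta}|X_\theta|+M-\max_{\Sigma_\delta}G_\theta\le\zeta/2.
\]
On this event, \eqref{X} gives $Z_\eps(V_r\cap\cN)/Z_\eps\le|\Sigma_\delta|e^{-\zeta/(2\eps)}$. By \eqref{maxX}, its probability tends to one as $\eps\to0$ and then $\delta\to0$. We conclude by \eqref{local}.
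\end{proof}

\begin{remark}\label{r:sharp}
The line $\alpha_0+\alpha=1$ marks a change of behavior. If $\alpha_0+\alpha\ge1$, then $J\equiv\infty$, because paths in $H^1$ are differentiable almost everywhere. Suppose that $\alpha_0+\alpha>1$ and $2\alpha_0+\alpha<2$, so that \eqref{fk} still holds. Give the unscaled Brownian motion a constant drift $\theta\in\Sigma$ and apply Jensen's inequality. Since $p_r*\gamma(r\theta)\le C\min(r^{-\alpha/2},r^{-\alpha})$, we get $\E\log u(t,x)\ge-Ct$ for $t\ge1$. Letting $p\to0$ in \eqref{gap} then gives $\Var\log u(t,x)\le Ct$. In \eqref{meanvar}, by contrast, both quantities are superlinear.
\end{remark}

\section{Shape of the density}\label{s:density}

Fix $x\in\R^d$ and put $m_t=\E\log u(t,x)$. Let $\varrho_t$ be the density of $t^{-\chi}(\log u(t,x)-m_t)$, so that
\[
\rho(t,x;y)=\frac1{y\,t^\chi}\,\varrho_t\Bigl(\frac{\log y-m_t}{t^\chi}\Bigr).
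\]
Let $\varrho$ be the density of $M-\E M$. We also set
\[
g_t(z)=\Phi^{-1}\bigl(P(\log u(t,x)\le m_t+zt^\chi)\bigr),\qquad g_\infty(z)=\Phi^{-1}\bigl(P(M-\E M\le z)\bigr).
\]
By Lemma~\ref{l:convex}(ii), $g_t$ is concave, and
\begin{equation}\label{densg}
\varrho_t=\Phi'(g_t)\,g_t'.
\end{equation}

\subsection{The bulk}

\begin{theorem}\label{t:bulk}
As $t\to\infty$, $\varrho_t\to\varrho$ in $L^1(\R)$, and $\varrho_t/\varrho\to1$ uniformly on compact sets.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:limit} and Lemma~\ref{l:M}, $g_t\to g_\infty$ pointwise and $g_\infty$ is smooth. When concave functions on $\R$ converge to a continuously differentiable function, both the functions and their derivatives converge locally uniformly. So \eqref{densg} gives $\varrho_t\to\varrho$ locally uniformly. The two claims follow from Scheff\'e's lemma and the positivity of $\varrho$.
\end{proof}

\begin{example}
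If $\Sigma=\{\theta,-\theta\}$, and in particular if $d=1$, then $M$ is the maximum of two correlated normal variables. Its density is the skew-normal density
\[
z\mapsto\frac2\sigma\,\Phi'\Bigl(\frac z\sigma\Bigr)\,\Phi\Bigl(z\sqrt{\sigma_0^{-2}-\sigma^{-2}}\Bigr).
\]
For fractional noise in dimension $d$, $M$ is the maximum of $2^d$ correlated normal variables. For the Riesz kernel, it is the maximum of an isotropic Gaussian field on the sphere.
\end{example}

\subsection{The tails}

\begin{theorem}\label{t:tails}
\emph{(i)} With $I$ given by \eqref{rate}, locally uniformly in $y\in\R$,
\[
\lim_{t\to\infty}t^{-2\chi}\log\rho\bigl(t,x;e^{yt^{2\chi}}\bigr)=-y-I(y).
\]
\emph{(ii)} If $z_t\to\infty$ and $z_t=o(t^\chi)$, then
\[
\log\varrho_t(z_t)\sim-\frac{z_t^2}{2\sigma^2},\qquad\log\varrho_t(-z_t)\sim-\frac{z_t^2}{2\sigma_0^2}.
\]
\end{theorem}

\begin{proof}
(i) The functions $k_t(y)=\eps\,\Phi^{-1}(P(\eps^2\log u(t,x)\le y))$ are concave and increasing. By Theorem~\ref{t:ld}, for $y\ne-\cE$ they converge to
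\[
k(y)=\operatorname{sgn}(y+\cE)\sqrt{2I(y)}.
\]
By concavity, the convergence is locally uniform on all of $\R$. The limit is concave, nondecreasing and unbounded above, so its one-sided derivatives are positive. Hence, on each compact set, $k_t'$ lies between two positive constants for large $t$. The claim now follows from
\[
\rho(t,x;e^{y/\eps^2})=\eps\,e^{-y/\eps^2}\,\Phi'\bigl(k_t(y)/\eps\bigr)\,k_t'(y).
\]

(ii) We first bound the one-sided derivatives $k'_\pm$ at $-\cE$. Taking $p=w/\sigma^2$ in \eqref{rate} and using \eqref{virial} gives $I(-\cE+w)\ge(1+o(1))w^2/(2\sigma^2)$ as $w\downarrow0$. Thus $k'_+(-\cE)\ge1/\sigma$.

The function $\vp\mapsto\ip{\bar\mu}{\mu_\vp}$ is nonnegative, is lower semicontinuous by Fatou's lemma, and equals $\sigma_0^2$ on $\cM$. Outside any neighborhood of $\cM$, the infimum of $J$ exceeds $\cE$. Therefore
\[
\Psi(-\lambda\bar\mu)\le-\cE-\lambda\sigma_0^2+o(\lambda),\qquad\lambda\downarrow0.
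\]
It follows that $I(-\cE-w)\le(1+o(1))w^2/(2\sigma_0^2)$, that is, $k_-'(-\cE)\le1/\sigma_0$.

Now $g_t'(z)=k_t'(\eps^2m_t+\eps z)$, and $\eps^2m_t\to-\cE$ by \eqref{meanvar}. By the concavity of $k_t$,
\begin{equation}\label{sandwich}
\frac1\sigma-o(1)\le g_t'(z)\le\frac1{\sigma_0}+o(1)\qquad\text{uniformly for }|z|\le z_t.
\end{equation}

On the other hand, $M\ge G_\theta$ and $M\ge W(\bar\mu)$. So $g_\infty(z)$ is bounded above by both $(z+\E M)/\sigma$ and $(z+\E M)/\sigma_0$. As $g_\infty$ is concave, this gives $g'_\infty(+\infty)\le1/\sigma$ and $g'_\infty(-\infty)\ge1/\sigma_0$.

For fixed $R$ we have $g_t'(z)\le g_t'(R)\to g_\infty'(R)$ when $z\ge R$, and $g_t'(z)\ge g_t'(-R)\to g'_\infty(-R)$ when $z\le-R$. Combining these bounds with \eqref{sandwich} and letting $R\to\infty$, we obtain
\[
g_t'(z_t)\to\frac1\sigma,\qquad g_t(z_t)\sim\frac{z_t}\sigma,\qquad g_t'(-z_t)\to\frac1{\sigma_0},\qquad g_t(-z_t)\sim-\frac{z_t}{\sigma_0}.
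\]
The result follows from \eqref{densg}.
\end{proof}

\subsection{Dirac initial condition}\label{ss:dirac}

The limit depends on the geometry of the initial condition. In the following case the optimal paths are explicit.

\begin{theorem}
Let $d\ge2$, $\alpha_0=0$, $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha<1$, and $u_0=\delta_0$. Define $R>0$ by
\[
(2R)^{2+\alpha}=\frac\alpha{2\pi^2}\int_0^1(\sin\pi r)^{-\alpha}dr.
\]
Let $M^\circ$ be the largest average of the noise over a circle of radius $R$ passing through the origin. Then $t^{-\chi}(\log u(t,0)-\E\log u(t,0))$ converges in law, with all moments, to $M^\circ-\E M^\circ$. The densities converge locally uniformly and in $L^1(\R)$.
\end{theorem}

\begin{proof}
The solution exists and has finite moments by \cite{BC}. Formula \eqref{fk} holds, with the same proof, when $B$ is a Brownian bridge from $0$ to $0$ and the factor $u_0$ is replaced by $p_t(0)$. This factor disappears on centering. We replace $\cC$ by its subspace of closed paths. The bridge is symmetric, has isotropic Gaussian increments, and satisfies the theorems of Cameron--Martin and Schilder with the same $K$. So Lemmas~\ref{l:convex}, \ref{l:lower} and \ref{l:upper} remain valid.

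We identify the minimizers of $J$ by the Fourier argument used for knot energies in \cite{ACFGH}. Extend $\vp$ periodically and write $K(\vp)=2\pi^2\ell^2$. Parseval's identity and $|\sin\pi nr|\le|n|\sin\pi r$ give
\[
\int_0^1|\vp_{s+r}-\vp_s|^2ds\le(2\ell\sin\pi r)^2,\qquad0<r<1.
\]
By Jensen's inequality, $Q(\vp)\ge(2\ell)^{-\alpha}\int_0^1(\sin\pi r)^{-\alpha}dr$. Equality holds exactly when $\vp$ has no Fourier modes with $|n|\ge2$ and $|\vp_{s+r}-\vp_s|$ does not depend on $s$. This means that $\vp$ runs once around a circle of radius $\ell$ at constant speed. Minimizing over $\ell$ gives $\ell=R$. The minimizers are therefore
\[
s\mapsto R\bigl((\cos2\pi s-1)e+(\sin2\pi s)e'\bigr),
\]
indexed by the orthonormal pairs $\theta=(e,e')$.

The orthogonal group acts transitively on these pairs, and they have $\delta$-nets of size at most $C\delta^{-2d}$. The bound \eqref{extra} holds with the chord length $D=2R\sin\pi|s-r|$ for any $\kappa\in(0,1-\alpha)$, and \eqref{modulus} follows as before. These are the only properties of $\cM$ used for the continuity of $G$ and the density of $M$ in Lemma~\ref{l:M}, for the convergence $Y_\eps\to0$ in Theorem~\ref{t:limit}, and for Theorem~\ref{t:bulk}. Those proofs therefore give the result.
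\end{proof}

\end{document}
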